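\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\lf}{^{\leftarrow}}
\newcommand{\rt}{^{\rightarrow}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\renewcommand{\arraystretch}{1.25}

\begin{document}
\title[Crystallinity for systems of chiral molecules]{Crystallinity of the interfacial energies of systems of chiral molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braides, Garroni and Palombaro showed that the perimeter energy of a planar lattice system of chiral molecules $\Gamma$-converges to an energy on partitions into nine phases, with densities given by an asymptotic formula. We prove that all these densities are crystalline. For every pair of phases the Wulff shape is a rational polygon, determined by finitely many periodic interfaces, and the asymptotic formula converges at the optimal rate $1/T$, uniformly in the direction. We also compute densities between two solid phases on explicit cones of directions. Some optimal interfaces between phases of the same chirality need molecules of the opposite one.
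\end{abstract}
\maketitle

\section*{Introduction}
We study ensembles of non-overlapping L-shaped molecules on the square lattice. A molecule covers four cells and comes in two mirror-symmetric forms, and the energy of an ensemble is the perimeter of its union. There are nine ground states: four striped phases for each chirality, and the empty phase. The main theorem of Braides, Garroni and Palombaro \cite{BGP} states that the scaled energies $\Gamma$-converge to
\[
\mathcal F(A_0,\dots,A_8)=\sum_{i<j}\int_{\partial A_i\cap\partial A_j}f(i,j,\nu^i)\,d\H^1,
\]
where $f$ is a limit of minimum problems on squares of side $T\to+\infty$. If one of the two phases is empty, the Wulff shape of $f(i,j,\cdot)$ is described in \cite{BGP} as a hexagon. For two solid phases only estimates are given there, and these do not decide whether the density is crystalline.

Our aim is to prove that it always is. For each pair of phases we show that there are finitely many periodic interfaces, with integer normals $n_m$ and integer energies $c_m$ per period, such that
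\[
f(i,j,\nu)=\min\Bigl\{\sum_m\alpha_mc_m:\ \alpha_m\ge0,\ \sum_m\alpha_mn_m=\nu\Bigr\}.
\]
It follows that the minimum on a square of side $T$ differs from $Tf(i,j,\nu)$ by a bounded quantity. We also enclose each Wulff shape between two explicit polygons, which gives the value of $f$ on several cones. We do not obtain a closed formula in all directions.

The closest result we know is due to Chambolle and Kreutz \cite{CK}, who prove crystallinity for periodic ferromagnetic Ising systems of finite range. Their proof uses the coarea formula and convex duality, which are not available for nine phases with a non-overlapping constraint. Grain boundaries in rigid particle systems are studied in \cite{FKS,KZ}. Under the hypotheses of \cite{KZ} it is never convenient to interpolate between two grains, and their interfacial energy is the sum of two energies against the vacuum. Our system behaves differently: a row of molecules of the wrong chirality can strictly lower the cost of an interface. Moreover, a wetting layer of a third phase can be optimal, so that optimal interfaces need not have bounded thickness.

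The proof has a combinatorial part and an analytic part. In the first we bound $f$ by assigning pieces of perimeter to missing neighbours of molecules. These bounds are good enough to build paired calibrations, in the sense of Lawlor and Morgan \cite{LM}, which are strict on boundaries between two wetting phases. In the second part we use them to bound from below the energy of any thick portion of an interface, with an error independent of its size. We then cut an interface where it is thin and rearrange the pieces into cycles, as is done for periodic graphs (see, e.g., \cite{F}). There are infinitely many cycles, but Dickson's lemma \cite{D} shows that finitely many suffice.

Section \ref{S1} contains the notation and the results we use from \cite{BGP}. The explicit bounds and the calibrations are obtained in Section \ref{S2}. In Section \ref{S3} we state and prove the main result, Theorem \ref{main}. Section \ref{S4} contains some consequences.

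\section{Geometric setting}\label{S1}
We identify $z\in\Z^2$ with the \emph{cell} $z+[0,1)^2$, and call $z_1+z_2$ mod $4$ its \emph{level}. The \emph{molecules} are
\[
R_z=z+\{(0,0),(1,0),(0,-1),(0,-2)\},\qquad S_z=z+\{(0,0),(-1,0),(0,-1),(0,-2)\}.
\]
Their cells are called, in this order, \emph{corner, arm, middle} and \emph{foot}. The level of a molecule is that of its corner. In agreement with \cite{BGP}, the \emph{phase} of $R_z$ is the $i\in\{1,\dots,4\}$ with $i\equiv z_1+z_2-2$, and that of $S_z$ is the $i\in\{5,\dots,8\}$ with $i\equiv z_2-z_1-3$ (mod $4$). The molecules of each phase tile the plane. Expressions such as $i+1$ are computed mod $4$ within the same chirality.

A \emph{configuration} is a family of disjoint molecules. It is determined by the function $u$ equal to $0$ on vacant cells and to the phase of the covering molecule elsewhere. We write $J$ for the jump set of $u$. An edge is \emph{exposed} if it separates a vacant cell from an occupied one, and the \emph{energy} $\sigma$ is the restriction of $\H^1$ to the exposed edges.

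We \emph{paste} two configurations along a line by keeping from each the molecules with corner on the chosen side, and discarding those that overlap. If the two functions $u$ agree within distance $10$ of the line, except near a segment of length $\ell$, this costs an energy $O(\ell+1)$.

Let $Q^\nu$ be the unit square centred at $0$ with a side orthogonal to the unit vector $\nu$. For $i\ne j$ consider the molecules of phase $i$ contained in $\{x\cdot\nu>0\}$ together with those of phase $j$ contained in $\{x\cdot\nu<0\}$. Let $m_{ij}(T,\nu)$ be the minimum of $\sigma(TQ^\nu)$ among configurations that differ from this one only by molecules contained in $(T-8)Q^\nu$. The density of the $\Gamma$-limit is
\[
f(i,j,\nu)=\lim_{T\to+\infty}m_{ij}(T,\nu)/T
\]
\cite[Remark 3.3]{BGP}. (The boundary datum used there differs from ours only near the line $x\cdot\nu=0$, which changes the minimum by $O(1)$.) The one-homogeneous extension of $f(i,j,\cdot)$ is convex, and so it is the support function of the \emph{Wulff shape}
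\[
W_{ij}=\{\xi\in\R^2:\ \xi\cdot\nu\le f(i,j,\nu)\text{ for all }\nu\}=-W_{ji}.
\]
We use two further facts from \cite{BGP}. The first follows from Lemma 1.1 there. The second is Theorem 2.2 together with the local lower bound in the proof of Theorem 3.4.
\begin{itemize}
\item[(F1)] Every point of $J$ lies within a universal distance of an exposed edge.
\item[(F2)] Let a sequence of configurations be scaled by factors tending to $0$, with scaled energies bounded in an open ball. Up to subsequences, in that ball the phase functions converge in $L^1_{\rm loc}$ to some $u\in BV_{\rm loc}$, and the energies converge weakly$^*$ to a measure $\sigma\ge f(u^+,u^-,\nu_u)\H^1|_{J_u}$.
\end{itemize}

\begin{definition}
Let $v\in\Z^2\setminus\{0\}$ and $n=v^\perp=(-v_2,v_1)$. A \emph{periodic interface from $i$ to $j$} is a $v$-periodic configuration with $u=i$ where $x\cdot n$ is large and $u=j$ where $-x\cdot n$ is large. Its \emph{data} are $(n,c)$, where the integer $c$ is the energy per period.
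\end{definition}

A periodic interface yields competitors for $m_{ij}$, so that $c\ge f(i,j,n)$. Conversely, repeating a minimizer for $m_{ij}(T,\nu)$ with a period in $4\Z^2$ gives a periodic interface with $|n-T\nu|\le C$ and $c\le m_{ij}(T,\nu)+C$. Hence
\begin{gather}
m_{ij}(T,\nu)\ge Tf(i,j,\nu)-C,\label{lowrate}\\
W_{ij}=\{\xi:\ \xi\cdot n\le c\text{ for all periodic interfaces from $i$ to $j$}\}.\label{Wper}
\end{gather}

Let $K'$ denote the image of a set $K$ under $(x_1,x_2)\mapsto(-x_1,x_2)$. This reflection exchanges the phases $i$ and $i+4$, so it suffices to consider $i\in\{1,\dots,4\}$. Up to translations there are then the following \emph{classes} of pairs $(i,j)$:
\[
\begin{array}{c|c|c|c|c}
j=0&j=i\pm1&j=i+2&j\ge5,\ j-i\text{ even}&j\ge5,\ j-i\text{ odd}\\\hline
W_0&W_\pm&W_2&W_{\rm ev}&W_{\rm od}
\end{array}
\]
The same symmetries give $W_+=-W_-$ and $W_2=-W_2$, and show that $W_{\rm ev}$ and $W_{\rm od}$ are invariant under $\xi\mapsto\bar\xi=(\xi_1,-\xi_2)$.

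A molecule $R_z$ of a configuration is a \emph{tail} if $R_{z+(1,-1)}$ is absent. Symmetrically, $S_z$ is a tail if $S_{z-(1,1)}$ is absent.

\begin{lemma}\label{pocket}
If $R_{0,0}$ is a tail, then either $(1,-1)$ is vacant, or $S_{2,-1}$ is present and $(1,-2)$ is vacant.
\end{lemma}
\begin{proof}
The only molecules disjoint from $R_{0,0}$ that cover $(1,-1)$ are $R_{1,-1}$ and $S_{2,-1}$. If the latter is present, the left, upper and right neighbours of $(1,-2)$ are taken, and no further molecule can cover that cell.
\end{proof}

The vacant cell given by the lemma is the \emph{pocket} of the tail. We write $z\lf,z\rt,z\up,z\dn$ for the four edges of a vacant cell $z$. If $z$ is the pocket of an $R$-tail, then $z\lf$ and $z\up$ are exposed, and we call them its \emph{pocket edges}. The first lies on the middle or the foot of the tail, and the second lies under an arm. In particular, distinct $R$-tails have distinct pockets. The mirror statements hold for $S$-tails.

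\section{Estimates on periodic interfaces}\label{S2}
We introduce the polygons
\begin{align*}
V&=\conv\{\pm(0,2),\pm(\tfrac32,\tfrac12),\pm(1,-1)\},& O&=\conv\{\pm(2,2),\pm(1,-1)\},\\
D&=\{|\xi_1|+|\xi_2|\le2\},& H&=D\cap\{-\tfrac32\le\xi_1\le1\},
\end{align*}
all of which contain $[-1,1]^2$, and
\begin{align*}
P_-&=\conv\{(-2,-2),(-\tfrac12,\tfrac52),(\tfrac12,\tfrac72),(3,1),(\tfrac52,-\tfrac12)\},\\
P_2&=\conv\{\pm(\tfrac52,\tfrac32),\pm(1,3),\pm(-\tfrac54,\tfrac94)\},\\
P_{\rm ev}&=\conv\{(\tfrac43,0),(1,\pm1),(-1,\pm3),(-\tfrac32,\pm\tfrac52)\},\\
P_{\rm od}&=\conv\{(-2,0),(1,\pm3),(2,\pm2)\}.
\end{align*}
We first prove that
\begin{equation}\label{bounds}
\begin{gathered}
W_0=V,\qquad O\subset W_-\subset P_-,\qquad V\subset W_2\subset P_2,\\
H\subset W_{\rm ev}\subset P_{\rm ev},\qquad D\subset W_{\rm od}\subset P_{\rm od}.
\end{gathered}
\end{equation}
We may suppose that $i$ is the phase of $R_{0,0}$. Given a periodic interface from $i$ to $j$ and $d\in\Z^2$ of level $0$, let $N(d)$ be the number per period of molecules $M$ of phase $i$ such that $M+d$ is absent. Then
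\begin{equation}\label{flux}
N(d)-N(-d)=-\tfrac14\,d\cdot n,\qquad\text{and so}\qquad N(d)\ge-\tfrac14\,d\cdot n .
\end{equation}
Indeed, remove all molecules with corner beyond a distant line parallel to $v$. This adds $\frac14(\pm d\cdot n)^+$ to $N(\pm d)$. Finitely many molecules of phase $i$ remain per period, so the two counts become equal.

\subsection{Upper bounds}
\begin{lemma}\label{upper}
Each of $V,P_-,P_2,P_{\rm ev},P_{\rm od}$ is an intersection of finitely many half-planes $\{\xi\cdot n\le c\}$, where $(n,c)$ are the data of periodic interfaces of class $0,-,2,{\rm ev},{\rm od}$, respectively.
\end{lemma}
\begin{proof}
In its own phase a molecule $R_z$ shares three edges with each of $R_{z\pm(1,-1)}$, and one with each of $R_{z\pm(1,3)}$ and $R_{z\pm(2,2)}$. Hence the molecules of phase $i$ with $z\cdot n\ge0$ form an interface of class $0$ with
\[
c=\tfrac14\bigl(3|n_1-n_2|+|n_1+3n_2|+2|n_1+n_2|\bigr).
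\]
This is the support function of $V$.

Two interfaces with the same period, from $i$ to $k$ and from $k$ to $j$, can be stacked, and their energies add. Taking $k=0$ we obtain the constraints $|\xi_1|+|\xi_2|\le4$ in all the other classes.

Set $R_z^\pm=\{R_{z\pm m(-1,1)}:m\ge0\}$ and $S_z^\pm=\{S_{z\pm m(1,1)}:m\ge0\}$. In each row of the next table, the translates by $\Z v$ of the listed molecules are disjoint and cover everything except the translates of the listed cells.
\[
\begin{array}{c|c|l|l|c}
\text{class}&v&\text{molecules}&\text{vacant cells}&c\\\hline
-&(1,3)&R^+_{0,0},\ R^-_{1,-2}&(1,-1)&4\\
-&(2,2)&R^+_{0,0},\ R^-_{1,-2}&(1,-1),(2,-1)&6\\
+&(3,1)&R^+_{0,0},\ S_{2,-1},\ R^-_{0,-3}&(1,-2)&4\\
2&(1,3)&R^+_{0,0},\ R^-_{2,0}&(1,-1),(1,-2)&6\\
{\rm ev}&(2,-2)&R_z\ (z_1+z_2=0,4,\dots),\ S^-_{0,-3}&(1,-4)&4\\
{\rm ev}&(2,-6)&R^-_{0,0},\ S^-_{-1,0},\ S^-_{0,-3}&(1,-4),(1,-5),(2,-5)&8\\
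{\rm ev}&(0,4)&R^+_{0,0},\ S^+_{2,-1}&(1,-2),(1,-3)&6\\
{\rm od}&(2,2)&R^+_{0,0},\ S_z\ (z_1-z_2=4,8,\dots)&(1,-1)&4\\
{\rm od}&(0,-4)&R^-_{0,0},\ S^-_{-1,1}&(0,1),(-1,2)&8
\end{array}
\]
(The fifth row gives the estimate for $f(1,7,\cdot)$ found in \cite[Section 3.3]{BGP}.) Stacking two copies of the third row gives an interface of class $2$ with $v=(3,1)$ and $c=8$. Using the symmetries of Section \ref{S1}, we obtain the constraints
\[
\begin{array}{ll}
-:&\xi_2-3\xi_1\le4,\quad \xi_2-\xi_1\le3,\quad \xi_1-3\xi_2\le4,\\
2:&|3\xi_1-\xi_2|\le6,\quad|3\xi_2-\xi_1|\le8,\\
{\rm ev}:&\xi_1+|\xi_2|\le2,\quad3\xi_1+|\xi_2|\le4,\quad\xi_1\ge-\frac32,\\
{\rm od}:&|\xi_2|-\xi_1\le2,\quad\xi_1\le2 .
\end{array}
\]
Together with $|\xi_1|+|\xi_2|\le4$, they define the four polygons.
\end{proof}

\subsection{Lower bounds}
Fix a periodic interface from $i$ to $j$. Let $c\lf,c\rt,c\up,c\dn$ be the numbers per period of exposed edges of the four kinds. Counting along rows and columns gives
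\begin{equation}\label{balance}
(c\rt-c\lf,\ c\up-c\dn)=\begin{cases}n&\text{if }j=0,\\0&\text{if }j\neq0.\end{cases}
\end{equation}
The first estimate is the colouring argument behind the height function of domino tilings \cite{T}. Set $h_0=0$, $h_k=(-1)^k(1,1)$ for $1\le k\le4$, and $h_k=(-1)^k(1,-1)$ for $k\ge5$.

\begin{lemma}\label{colour}
Both $c\up+c\dn$ and $c\lf+c\rt$ are at least $\frac12|(h_i-h_j)\cdot n|$.
\end{lemma}
\begin{proof}
Give each boundary edge of a molecule the sign $(-1)^{z_1+z_2}$ of the cell $z$ of that molecule on which it lies. Signs cancel where two molecules touch. So the sum over the horizontal exposed edges equals the sum, over $k\geq 1$, of the sums over the horizontal boundary edges of $\{u=k\}$. The same holds for vertical edges.

For $k=i$ the horizontal and the vertical sums are
\[
(-1)^i\bigl(N(-1,1)-N(1,-1)+N(-1,-3)-N(1,3)\bigr),\qquad(-1)^i\bigl(N(-2,-2)-N(2,2)\bigr).
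\]
Both equal $\frac12h_i\cdot n$ by \eqref{flux}. The same computation, or its mirror image, gives $-\frac12h_j\cdot n$ for $k=j$ and $0$ for the other phases.
\end{proof}

\begin{lemma}\label{charge}
The following inequalities hold:
\begin{itemize}
\item[(a)] $c\ge2N(1,-1)+2N(2,2)$;
\item[(b)] $c\ge2N(-2,-2)$;
\item[(c)] $c\ge2N(1,-1)+2N(-1,-3)$, if $j\ne i+1$;
\item[(d)] $c\lf+c\rt+2c\up\ge2N(-1,1)+N(2,2)$, if $j=0$;
\item[(e)] $c\ge4N(1,-1)$, if $j\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
We assign exposed edges to each molecule $M$ counted on the right-hand side, in coordinates where $M=R_{0,0}$. The notation $\alpha\mid\beta\mid\dots$ stands for the first exposed edge in the list; in each case one exists.

The \emph{label} of an edge consists of the level of its vacant cell and its arrow. It does not depend on which $M$ is put at the origin. An edge and its position relative to $M$ determine $M$. Thus, to see that no edge is used twice, we only have to compare equal labels at different positions, and to compare the listed edges with the pocket edges in use.

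\smallskip
{\it Step 1: proof of} (a). Each $R$-tail of level $0$ receives its pocket edges. Suppose that $R_{2,2}$ is absent. We distinguish cases according to what covers $(2,0)$ and, if this is $S_{3,0}$, according to what covers $(2,1)$.
\[
\begin{array}{l|ll}
(2,0)\text{ vacant}&(2,0)\lf,&(2,0)\dn\mid(1,-1)\dn\mid(1,-2)\lf\\
R_{2,0},\ R_{2,1}\text{ or }S_{2,1}&(1,-1)\rt,&(1,-1)\dn\mid(1,-2)\lf\\
S_{2,2}&(1,1)\rt,&(1,1)\up\\
S_{3,0},\ (2,1)\text{ vacant}&(2,1)\dn,&(2,1)\rt\mid(3,1)\dn\\
S_{3,0}\text{ and }S_{2,3}&(1,1)\rt,&(1,2)\rt\\
S_{3,0}\text{ and }R_{2,3}&\multicolumn{2}{l}{\text{the pocket edges of the tail }R_{2,3}}
\end{array}
\]
In the first row, note that $(1,-1)$ is vacant if $(2,-1)$ is. The pockets in use belong to tails of levels $0$ and $1$, so none has level $2$. The edge $(1,-2)\lf$ lies on $M$ and is chosen only when the pocket of $M$ is $(1,-1)$. Finally, $(1,-1)\dn$ and $(3,1)\dn$ are distinguished by whether the cell to the left is occupied, and $(2,1)\rt$ and $(1,2)\rt$ by whether the cell below is.

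\smallskip
{\it Step 2: proof of} (b). Suppose that $R_{-2,-2}$ is absent. Then $(-1,-2)$ is vacant or is covered by $S_{-1,-2}$, $S_{-1,-1}$ or $S_{-1,0}$. In the last case $(-1,1)$ and $(0,1)$ can only be covered by feet. We use the first row that applies.
\[
\begin{array}{l|ll}
(-1,-2)\text{ vacant}&(-1,-2)\rt,&(-1,-2)\up\mid(-1,-1)\rt\\
S_{-1,-2}\text{ or }S_{-1,-1},\ M\text{ a tail}&\multicolumn{2}{l}{\text{the pocket edges of }M}\\
S_{-1,-2}\text{ or }S_{-1,-1}&(0,-3)\lf,&(0,-3)\dn\mid(0,-4)\lf\mid(-1,-4)\up\\
S_{-1,0},\text{ and }R_{0,3}\text{ or }R_{-1,3}&\multicolumn{2}{l}{\text{the pocket edges of the tail }R_{0,3}\text{ or }R_{-1,3}}\\
S_{-1,0},\ S_{0,3}&(-1,2)\rt,&(-1,1)\rt\\
S_{-1,0},\ S_{-1,3},\ (-2,2)\text{ vacant}&(-2,2)\rt,&(-2,2)\up\\
S_{-1,0},\ S_{-1,3}&(-2,1)\rt,&(-2,1)\dn\\
S_{-1,0}&(-1,1)\dn,&(0,1)\dn
\end{array}
\]
In the seventh row we have applied Lemma \ref{pocket} to the tail $S_{-1,3}$. The $R$-tails in use have level $0$, $3$ or $2$, and each determines $M$. The cells $(-1,-2)$ and $(-2,2)$ can be pockets of $R$-tails only of level $1$. The cells used in the third row do not lie under an arm, so they are not pockets.

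Three labels are repeated. The edge $(-1,-2)\rt$ lies on an $R$ and $(-1,2)\rt$ on an $S$. The edge $(-1,1)\rt$ lies on a foot and $(-2,2)\rt$ on a middle. The edges $(0,-3)\dn$ and $(0,1)\dn$ are distinguished by whether the cell to the left is occupied.

\smallskip
{\it Step 3: proof of} (c). Each $R$-tail of level $0$ or $1$ receives its pocket edges. Suppose that $R_{-1,-3}$ is absent. If $R_{1,-1}$ is present, then $(0,-3)$ can only be covered by $S_{0,-3}$, and in that case $(1,-4)$ only by $S_{2,-4}$ or $R_{1,-4}$. Again we use the first row that applies.
\[
\begin{array}{l|ll}
M\text{ a tail},\ (1,-2)\text{ occupied}&(1,-1)\dn,&(1,-1)\rt\mid(2,-1)\dn\\
M\text{ a tail},\ (1,-1)\text{ vacant}&(1,-2)\lf,&(1,-2)\dn\mid(1,-3)\lf\mid(0,-3)\up\\
M\text{ a tail}&(1,-2)\rt,&(1,-2)\dn\mid(1,-3)\lf\mid(0,-3)\up\\
(0,-3)\text{ vacant}&(0,-3)\rt,&(0,-3)\up\\
S_{0,-3},\ (1,-4)\text{ vacant}&(1,-4)\lf,&(1,-4)\dn\mid(1,-5)\lf\\
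S_{0,-3},\ S_{2,-4}&(1,-5)\lf,&(1,-5)\up\\
S_{0,-3},\ R_{1,-4}&\multicolumn{2}{l}{\text{nothing}}
\end{array}
\]
No listed edge is a pocket edge in use. Indeed, $(1,-2)\lf$ is treated as in Step 1, $(1,-3)$ has level $2$, $(0,-3)$ lies under a foot, and $(1,-4)$, $(1,-5)$ have an $S$ on their left. The edges $(2,-1)\dn$ and $(1,-4)\dn$ are distinguished by whether the cell to the left is occupied.

In the last row $R_{1,-4}$ has level $1$, and its translate by $(-1,1)$ is absent. Since $j\ne i+1$, there are finitely many $R$-molecules of level $1$ per period. So those with this property are as many as the $R$-tails of level $1$, whose pocket edges make up for the last row.

\smallskip
{\it Step 4: proof of} (d). Edges of the form $z\up$ now count twice. Suppose that $R_{-1,1}$ is absent. If $(-1,-1)$ is vacant we take $(-1,-1)\rt$ and $(-1,-1)\up\mid(-1,0)\rt$. If it is covered by $R_{-2,-1}$ we take $(-1,-2)\up$. All these cells have $M$ on their right.

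Otherwise $(-1,-1)$ is covered by $S_{-1,t}$ with $|t|\le1$, and $S_{0,t+1}$ is absent. Thus $S_{-1,t}$, which determines $M$, is the first element of a maximal chain $S_{-1,t},S_{-2,t-1},\dots$. Since $j=0$ this chain ends with a tail, and we take the upper edge of its pocket. That cell has the $S$-tail on its right.

Suppose next that $R_{2,2}$ is absent. If $M$ is a tail we take the left edge of its pocket. If not, we take $(2,0)\lf$, $(1,1)\rt$ or $(2,-2)\rt$, according as $(2,0)$ is vacant, covered by $S_{2,2}$, or covered by $S_{3,0}$. These edges have different labels, and the last two lie on an $S$, so none was used before.

\smallskip
{\it Step 5: proof of} (e). By \eqref{balance}, $c=2c\lf+2c\up$, and it suffices to count pocket edges.
\end{proof}

\begin{proof}[Proof of \eqref{bounds}]
The outer inclusions follow from Lemma \ref{upper}. By \eqref{Wper}, \eqref{flux} and \eqref{balance}, the five parts of Lemma \ref{charge} show that $W_{ij}$ contains, respectively,
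\[
(-\tfrac32,-\tfrac12),\qquad(1,1),\qquad(0,2)\ \text{ if }j\ne i+1,\qquad(0,-2)\ \text{ if }j=0,\qquad(-1,1)\ \text{ if }j\ne0 .
\]
Lemma \ref{colour} gives $\pm(2,2)\in W_\pm$ and $\pm(2,0)\in W_{\rm od}$. For $j=0$, together with \eqref{balance}, it gives $c\ge|n_1|+\max\{|n_2|,\frac12|n_1+n_2|\}$, so that $W_0$ contains $\pm(1,-1)$ and $\pm(\frac32,\frac12)$. The remaining vertices of the inner polygons are obtained from the symmetries of Section \ref{S1}.
\end{proof}

\subsection{Calibrations}
\begin{lemma}\label{calib}
Let $(i,j)$ be of class $-,2,{\rm ev}$ or ${\rm od}$, and let $P$ be the corresponding outer polygon. There exist $\lambda_0\in(0,\frac12)$ and continuous maps $a_k,b_k:P\to\R^2$, for $k\notin\{i,j\}$, with $a_k(\xi)+b_k(\xi)=\xi$ and
\begin{gather*}
a_k(\xi)\in W_{ik},\qquad b_k(\xi)\in W_{kj},\qquad b_k(\xi)-b_l(\xi)\in\operatorname{int}W_{kl}\quad(k\ne l),\\
a_k(\xi)-\lambda_0\xi\in\operatorname{int}W_{ik},\qquad b_k(\xi)-\lambda_0\xi\in\operatorname{int}W_{kj}.
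\end{gather*}
\end{lemma}
\begin{proof}
The conditions are convex, so it suffices to define the maps at the vertices of $P$ and to extend them affinely on a triangulation. By \eqref{bounds}, for each $k$ the pair $(W_{ik},W_{kj})$ contains one of the following pairs of polygons.
\[
\begin{array}{c|l}
-&(V,V),\ (O,V),\ (V,O),\ (H,D),\ (D,-H)\\
2&(V,V),\ (O,O),\ (H,-H),\ (D,D)\\
{\rm ev}&(V,V'),\ (O,D),\ (V,H),\ (D,O'),\ (H,V')\\
{\rm od}&(V,V'),\ (O,H),\ (V,D),\ (H,O'),\ (D,V')
\end{array}
\]
We choose $(a_k,b_k)$ in that pair as follows.
\[
\begin{array}{c|c|c|l}
\text{class}&\xi&a_k,\ b_k&\text{exception}\\\hline
-&(-\frac12,\frac52)&(-1,1),\ (\frac12,\frac32)&\\
-&(\frac12,\frac72)&(\frac12,\frac32),\ (0,2)&(0,2),\ (\frac12,\frac32)\text{ for }(V,O)\\
-&(3,1)&\xi/2,\ \xi/2&(1,1),\ (2,0)\text{ for }(H,D)\\
-&(\frac52,-\frac12)&(1,-1),\ (\frac32,\frac12)&\\
2&(\frac52,\frac32)&(1,1),\ (\frac32,\frac12)&\\
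{\rm ev}&(-1,3)&\xi/2,\ \xi/2&(-1,1),\ (0,2)\text{ for }(O,D)\\
{\rm ev}&(-\frac32,\frac52)&(-1,1),\ (-\frac12,\frac32)&\\
{\rm od}&(1,3)&\xi/2,\ \xi/2&(0,2),\ (1,1)\text{ for }(H,O')
\end{array}
\]
The symmetric vertices are treated by $(\xi,a,b)\mapsto(-\xi,-b,-a)$ in class $2$ and by $(\xi,a,b)\mapsto(\bar\xi,\bar b,\bar a)$ in the classes ev and od; these maps permute the pairs of polygons. At all other vertices we take $a_k=b_k=\xi/2$.

In all cases $b_k-b_l\in[-\frac12,\frac12]^2$, while $W_{kl}\supset[-1,1]^2$. The last two conditions hold for small $\lambda_0$ if $\xi\cdot m>0$ for the outer normal $m$ of each side passing through the chosen point. This is automatic for the point $\xi/2$. For the points $(\pm1,\pm1)$, $m$ lies in the same closed quadrant as the point, and $\xi$ in its interior. For $(\pm\frac12,\frac32)$ and $(0,2)$ we have $m_2\ge|m_1|$ and $\xi_2>|\xi_1|$. For $(\frac32,\frac12)$ and $(2,0)$ we have $m_1\ge|m_2|$ and $\xi_1>|\xi_2|$.
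\end{proof}

\section{Asymptotic analysis}\label{S3}
\subsection{Description of the $\Gamma$-limit}
\begin{theorem}\label{main}
Let $i\ne j$ in $\{0,\dots,8\}$.
\begin{itemize}
\item[(i)] There are finitely many periodic interfaces from $i$ to $j$, with data $(n_m,c_m)$, such that $W_{ij}=\bigcap_m\{\xi\cdot n_m\le c_m\}$. Equivalently,
\[
f(i,j,\nu)=\min\Bigl\{\sum_m\alpha_mc_m:\ \alpha_m\ge0,\ \sum_m\alpha_mn_m=\nu\Bigr\}.
\]
In particular $W_{ij}$ is a polygon with rational vertices.
\item[(ii)] There is $C$ such that $|m_{ij}(T,\nu)-Tf(i,j,\nu)|\le C$ for all $T\ge8$ and $\nu\in S^1$.
\item[(iii)] The inclusions \eqref{bounds} hold. In particular, for $1\le i\le4$ and $5\le k\le 8$,
\[
\begin{array}{ll}
f(i,0,\nu)=\max\{|\nu_1-\nu_2|,\,2|\nu_2|,\,\frac12|3\nu_1+\nu_2|\}&\text{for all }\nu,\\
f(i,i+1,\nu)=2(\nu_1+\nu_2)&\text{if }\nu_1+3\nu_2\ge0,\ 3\nu_1+\nu_2\ge0,\\
f(i,k,\nu)=\nu_1+|\nu_2|&\text{if $k-i$ is even, }|\nu_2|\le\nu_1\le3|\nu_2|,\\
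f(i,k,\nu)=2|\nu_1|&\text{if $k-i$ is odd, }\nu_1\le-|\nu_2|.
\end{array}
\]
\end{itemize}
\end{theorem}

Part (iii) has been proved, since on these cones the inner and outer polygons in \eqref{bounds} have the same support function. If one phase is empty, (i) follows from Lemma \ref{upper} and $W_0=V$. So in proving (i) we may suppose that $(i,j)$ and $P$ are as in Lemma \ref{calib}. We fix $\xi\in\partial W_{ij}$ and study $W_{ij}$ near $\xi$.

Set $\xi_i=\xi$, $\xi_j=0$, and $\xi_k=b_k(\xi)$ for the other phases. Define the \emph{rank} of a phase by $r_i=1$, $r_j=-1$, and $r_k=0$ otherwise. By Lemma \ref{calib}, and since $(1-2\lambda_0)\xi\in\operatorname{int}W_{ij}$, there are $\lambda,\delta>0$ and a unit vector $e$ such that, for all $k\ne l$ and $\nu\in S^1$,
\begin{equation}\label{slack}
s(k,l,\nu):=f(k,l,\nu)-(\xi_k-\xi_l)\cdot\nu\ge0,\qquad s(k,l,\nu)+\lambda(r_k-r_l)\,\nu\cdot e\ge\delta .
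\end{equation}
Any $e$ close to $\xi/|\xi|$ will do. We choose it parallel to an integer vector, and such that $\dist(\xi,\R_+e)<\frac12$. From now on \emph{vertical} and \emph{above} refer to $e$, and we use positively oriented orthonormal coordinates $(t,y)$ with $y=x\cdot e$.

To a configuration we associate the functions $\xi_u$, $r_u$ and the signed measures
\[
\mu=\sigma-\dv\xi_u,\qquad\tilde\mu=\mu+\lambda\,\partial_e r_u .
\]

\subsection{A local estimate}
For $\rho>0$ we define the set of \emph{bad points}
\[
\B=\{x:\ \dist([x,x+\rho e],J)\le20\ \text{ and }\ r_u(x+\rho e)\le r_u(x)\}.
\]
Fix $\theta\in C_c^\infty(B_4;[0,1])$ with $\theta=1$ on $B_3$, and set $\theta_x=\theta((\cdot-x)/\rho)$.

\begin{lemma}\label{local}
There is $C_0\geq1$ with the following property. For every $\eta>0$ and all sufficiently large $\rho$, every configuration satisfies, for all $x$,
\begin{align}
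\int\theta_x\,d\sigma&\le C_0\int\theta_x\,d\tilde\mu+\eta\,\sigma(B_{5\rho}(x)),\label{loc1}\\
\rho^{-1}|\B\cap B_\rho(x)|&\le C_0\int\theta_x\,d\mu+\eta\,\sigma(B_{5\rho}(x)).\label{loc2}
\end{align}
\end{lemma}
\begin{proof}
Suppose that one of the inequalities fails along a sequence with $\rho\to+\infty$. Let $E=\sigma(B_{5\rho}(x))$. We may suppose that $E/\rho$ has a limit in $[0,+\infty]$.

If the limit is $+\infty$, then $\int\theta_x\,d(\mu-\sigma)$, $\int\theta_x\,d(\tilde\mu-\sigma)$ and the left-hand side of \eqref{loc2} are $O(\rho)=o(E)$. This is a contradiction.

If the limit is $0$, then by (F1) and the relative isoperimetric inequality $u$ is constant on $B_{4\rho}(x)$ outside a set of area $CE^2$. So the same two integrals are at most $CE^2/\rho$ in absolute value. Also $|\B\cap B_\rho(x)|\le C\rho\,\sigma(B_{3\rho}(x))$ by (F1). This is a contradiction if $C_0$ exceeds a universal constant.

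In the remaining case we translate $x$ to $0$, scale by $1/\rho$ and apply (F2). We keep the notation $u,\sigma,\mu,\tilde\mu$ for the limits, and write $\B_\rho$ for the scaled bad sets. The term $\eta E/\rho$ has a positive limit, so it suffices to prove the limit inequalities without it. The measure $\sigma_0=\sigma-f\H^1|_{J_u}$ is non-negative, and by \eqref{slack}
\[
\mu=\sigma_0+s\,\H^1|_{J_u}\ge0,\qquad\tilde\mu\ge\sigma_0+\delta\,\H^1|_{J_u}.
\]
Thus $\sigma\le C\tilde\mu$, which deals with \eqref{loc1}.

For \eqref{loc2} we show that $\limsup|\B_\rho\cap B_1|\le C\mu(B_3)$. Let $K\subset J_u\cap B_3$ be compact, and for $z\in B_1$ let $I_z=[z,z+e]$.

Consider first the points $z$ such that $I_z$ meets $K$. Up to a set of vanishing measure, those in $\B_\rho$ satisfy $r_u(z+e)\le r_u(z)$. By slicing \cite[Section 3.11]{AFP}, for almost every such $z$ the restriction of $u$ to $I_z$ has a jump, and hence has one at which the rank does not increase. At such a jump $s\ge\delta$ by \eqref{slack}. These points therefore have measure at most $\H^1(J_u\cap B_3\cap\{s\ge\delta\})\le\mu(B_3)/\delta$.

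Next, let $\kappa>0$. If $z\in\B_\rho$ and $\dist(I_z,K)>\kappa$, then by (F1) there is a scaled exposed edge within distance $C/\rho$ of $I_z$. Each edge has length $1/\rho$ and accounts for a set of points $z$ of area at most $C/\rho$. So in the limit these points have measure at most $C\sigma(B_3\setminus K)$.

We now let $\kappa\to0$, and then let $K$ exhaust $J_u\cap B_3$ with respect to $\sigma$. Since $\sigma(B_3\setminus J_u)\le\mu(B_3)$, the claim follows. The constants do not depend on $\eta$.
\end{proof}

\subsection{Energy between two cuts}
The $t$-coordinates of the points of $4\Z^2$ form a progression $h\Z$ with $0<h\le4$. We consider configurations with $u=i$ above, and $u=j$ below, some horizontal strip.

\begin{definition}
A number $t_0\in h\Z$ is a \emph{cut} if there are $y^-\le y^+$ and $k\notin\{i,j\}$ such that, on the strip $|t-t_0|\le10$,
\[
u=i\ \text{ for }y>y^++\rho,\qquad u=k\ \text{ for }y^-+\rho<y<y^+-\rho,\qquad u=j\ \text{ for }y<y^--\rho .
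\]
For each cut we fix such a choice, set $x^\pm=(t_0,y^\pm)$, and call $y^+-y^-$ its \emph{width}. A \emph{gap} is the slab $G=\{t_0\le t<t_1\}$ between two consecutive cuts.
\end{definition}

\begin{lemma}\label{gap}
There are $\rho\geq 20$ and $\gamma,C>0$ such that every gap $G$ satisfies
\[
\mu(G)\ge2\gamma\,\sigma(G)-C,\qquad\H^1(J\cap G)\le C(\sigma(G)+1).
\]
\end{lemma}
\begin{proof}
Let $\rho$ correspond in Lemma \ref{local} to a number $\eta$ to be chosen, and let $\ell=t_1-t_0$.

Suppose that none of the points $(t,y+m\rho)$, $m\in\Z$, is bad. They divide a vertical line into segments. The rank increases strictly across each segment within distance $20$ of $J$, and $u$ is constant within distance $20$ of every other segment. So there are at most two segments of the first kind, and if there are two the phase between them has rank $0$. Hence the element of $h\Z$ nearest to $t$ is a cut. Since there is no cut between $t_0$ and $t_1$, integration over $t$ and $y\in(0,\rho)$ gives $|\B\cap G|\ge\rho\ell-O_\rho(1)$.

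By pasting, we replace the configuration on each side of $G$ by the horizontal layers prescribed by the corresponding cut. This changes all the quantities involved by $O_\rho(1)$. Afterwards, the part of $J$ outside $G$ and within distance $9\rho$ of it has length $O_\rho(1)$. The second assertion now follows from (F1).

We integrate \eqref{loc1} and \eqref{loc2} over all $x$ within distance $4\rho$ of $G$. Since $\partial_er_u(G)=2\ell$, Fubini's theorem gives
\begin{align*}
\sigma(G)&\le C_0\bigl(\mu(G)+2\lambda\ell\bigr)+25\eta\,\sigma(G)+O_\rho(1),\\
\ell&\le\pi^{-1}C_0\|\theta\|_{L^1}\,\mu(G)+25\eta\,\sigma(G)+O_\rho(1).
\end{align*}
It remains to insert the second inequality in the first, with $\eta$ chosen so that $25\eta(1+2\lambda C_0)\le\frac12$.
\end{proof}

We fix this $\rho$. Given $w>0$, a cut is \emph{thin} if its width is at most $w$. On the line of each thin cut we choose a \emph{marker} in $4\Z^2$, as close as possible to $x^+$. The point of the next lemma is that $\zeta$ need not belong to $W_{ij}$.

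\begin{lemma}\label{piece}
There are $w,C_*>0$ and a closed square $U$ with rational vertices and $\xi\in\operatorname{int}U$ with the following property. If $Z$ is the slab between two consecutive thin cuts, with markers $x_0$ and $x_1$, then
\[
\sigma(Z)\ge\zeta\cdot(x_1-x_0)^\perp-C_*\qquad\text{for all }\zeta\in P\cap U.
\]
\end{lemma}
\begin{proof}
{\it Step 1.} Define $\zeta_k$ from $\zeta$ as $\xi_k$ was defined from $\xi$, and let $\mu_\zeta=\sigma-\dv\zeta_u$. We have $|\mu_\zeta-\mu|\le2\max_k|\zeta_k-\xi_k|\,\H^1|_J$. By Lemma \ref{gap} and the continuity of $b_k$, if $U$ is small then
\begin{equation}\label{gapz}
\mu_\zeta(G)\ge\gamma\,\sigma(G)-C\qquad\text{for all gaps $G$ and all }\zeta\in P\cap U .
\end{equation}

{\it Step 2.} We say that a slab $Y$ between two cuts has a \emph{corridor} if it is crossed from left to right by a simple polygonal line within distance $10$ of which $u$ equals a constant $k\notin\{i,j\}$. We claim that in this case
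\begin{equation}\label{corr}
\mu_\zeta(Y)\ge-C_1,
\end{equation}
where $C_1$ does not depend on $Y$ or on the widths of the two cuts. We only need this when, at both ends, the line has height between $y^-+\rho+10$ and $y^+-\rho-10$.

Fill the region below the line with the phase $k$. This gives a transition from $i$ to $k$ which, at both ends of $Y$, takes place within distance $O(\rho)$ of $x^+$. Let $\Delta^\pm$ be the increments of $x^\pm$ from the left cut to the right one. We can repeat the transition with a period in $4\Z^2$ at bounded distance from $\Delta^+$, at a cost $O(\rho)$ per period. So its energy in $Y$ is at least $f(i,k,(\Delta^+)^\perp)-O(\rho)$. We argue in the same way after filling the region above the line. The two energies add up to $\sigma(Y)$, and Lemma \ref{calib} gives
\[
\sigma(Y)\ge a_k(\zeta)\cdot(\Delta^+)^\perp+b_k(\zeta)\cdot(\Delta^-)^\perp-O(\rho).
\]
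By the divergence theorem the right-hand side is $\dv\zeta_u(Y)+O(\rho)$. This proves \eqref{corr}.

{\it Step 3.} By \eqref{gapz} there is $L$ such that $\mu_\zeta(G)\ge C_1$ if $\sigma(G)\ge L$. We call such gaps \emph{heavy}, and the others \emph{light}.

Let $G$ be light. Consider the heights within distance $\rho+20$ of the height of a point of $J\cap G$, or of one of the numbers $y^\pm$ of its two cuts. By Lemma \ref{gap} their measure is bounded in terms of $L$ and $\rho$. We choose $w$ larger than this bound.

If the left cut of $G$ is not thin, there is a height between its $y^-$ and $y^+$ which is not of this kind. Near the horizontal segment crossing $G$ at that height, $u$ equals the middle phase $k$ of the left cut. As $k\notin\{i,j\}$, the segment ends between $y^-$ and $y^+$ of the right cut, whose middle phase is also $k$. We can join such segments along the lines of the cuts. Hence any union of consecutive light gaps, none of whose cuts is thin, has a corridor as in Step 2.

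{\it Step 4.} On the first and the last gap of $Z$ we use \eqref{gapz}. The other gaps have no thin cut. If $q$ of them are heavy, the light ones form at most $q+1$ blocks, and each block satisfies \eqref{corr}. Therefore
\[
\mu_\zeta(Z)\ge-2C+qC_1-(q+1)C_1=-2C-C_1.
\]
Since $\dv\zeta_u(Z)=\zeta\cdot(x_1-x_0)^\perp+O(1)$, with an error depending on $w$, $\rho$ and $e$, the lemma follows.
\end{proof}

\subsection{Reduction to finitely many interfaces}
\begin{proof}[Proof of Theorem {\rm\ref{main}(i)}]
We shrink $U$ so that it lies within distance $1$ of $\R_+e$, and let $\Pi=P\cap U$. This is a convex polygon with rational vertices $\zeta^1,\dots,\zeta^p$.

{\it Step 1.} The \emph{type} of a thin cut with marker $x$ is the restriction of $u(x+\cdot)$ to $\{|t|\le10\}$. There is a finite number $N_*$ of types. Two slabs can be glued without cost, by a translation in $4\Z^2$, if the last cut of one and the first cut of the other have the same type.

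Let $\mathcal C$ be the set of the data $(n,c)$ of the periodic interfaces from $i$ to $j$ such that
\begin{equation}\label{almost}
c-\zeta\cdot n\ge-N_*C_*\qquad\text{for all }\zeta\in\Pi .
\end{equation}
We claim that
\begin{equation}\label{claim}
W_{ij}\cap U=\{\zeta\in\Pi:\ \zeta\cdot n\le c\text{ for all }(n,c)\in\mathcal C\}.
\end{equation}
One inclusion follows from \eqref{Wper} and \eqref{bounds}. Let $\zeta$ belong to the right-hand side, and let $Y$ be the slab between any two thin cuts of a configuration, with markers $x_0$ and $x_1$.

The slabs between consecutive thin cuts in $Y$ are the steps of a walk on the set of types. By erasing loops, we decompose this walk into cycles and one path, each with at most $N_*$ steps. Gluing the slabs of a cycle and repeating them gives a periodic interface. Its period is the sum of the increments of the markers, and its energy is the sum of the energies. By Lemma \ref{piece} its data belong to $\mathcal C$, so that $c\ge\zeta\cdot n$. Applying Lemma \ref{piece} to the steps of the path, we obtain
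\begin{equation}\label{total}
\sigma(Y)\ge\zeta\cdot(x_1-x_0)^\perp-N_*C_* .
\end{equation}

Now take any periodic interface from $i$ to $j$, with data $(n,c)$. If $n\cdot e>0$, we keep a vertical slab containing $q$ periods and paste it on both sides to a flat horizontal interface. This creates thin cuts at both ends, at a cost independent of $q$. Letting $q\to+\infty$ in \eqref{total} gives $c\ge\zeta\cdot n$. If $n\cdot e\le0$, then $\zeta\cdot n\le|n|\le c$, by the choice of $U$ and because $W_{ij}\supset[-1,1]^2$. So $\zeta\in W_{ij}$ by \eqref{Wper}, and \eqref{claim} is proved.

{\it Step 2.} Let $d$ be a common denominator of the coordinates of $\zeta^1,\dots,\zeta^p$. By \eqref{almost} the vectors
\[
d\,(c-\zeta^1\cdot n,\dots,c-\zeta^p\cdot n),\qquad(n,c)\in\mathcal C,
\]
form a subset of $\Z^p$ that is bounded from below. Dickson's lemma \cite{D} states that such a set has a finite subset such that every element is componentwise larger than or equal to an element of that subset. An inequality between two affine functions at the vertices of $\Pi$ holds on all of $\Pi$. Hence finitely many of the constraints in \eqref{claim} imply all the others.

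{\it Step 3.} We cover $\partial W_{ij}$ by the interiors of finitely many squares $U$. We collect the corresponding interfaces from Step 2, together with those that define $P$ in Lemma \ref{upper}. Their half-planes intersect in a convex set that contains $W_{ij}$ and coincides with it in a neighbourhood of $\partial W_{ij}$. This set is therefore $W_{ij}$. The formula for $f$ follows by linear programming duality.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}(ii)}]
By \eqref{lowrate} only the upper bound for large $T$ is needed. By (i), $T\nu=\alpha n+\beta\hat n$ and $Tf(i,j,\nu)=\alpha c+\beta\hat c$, where $\alpha,\beta\ge0$ and $(n,c)$, $(\hat n,\hat c)$ are the data of interfaces corresponding to two adjacent sides of $W_{ij}$. Let $v,\hat v$ be their periods, and let $\tau=(\nu_2,-\nu_1)$, so that $T\tau=\alpha v+\beta\hat v$. Say that $v$ forms the smaller angle with $\tau$. Since there are finitely many such pairs, this angle stays below a constant less than $\pi/2$, the ratio $\alpha/T$ stays away from $0$, and $\alpha,\beta\le CT$.

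We join $-T\tau/2$ to $T\tau/2$ by a polygonal line whose sides are positive multiples of $v$ and $\hat v$. The first and the last side are $\kappa Tv$, with $\kappa>0$ small and fixed. Their inner endpoints are at distance of order $T$ from $\partial(TQ^\nu)$. We connect these by a zigzag with equal teeth. A number of teeth independent of $T$ and $\nu$ suffices to keep it at distance of order $T$ from the boundary.

The line is a Lipschitz graph over the bisector of $v$ and $\hat v$. Along each side we place a translate by $4\Z^2$ of the corresponding periodic interface, and we paste along the lines through the vertices orthogonal to the bisector. The result agrees with the boundary datum near $\partial(TQ^\nu)$, except within a bounded distance of $\pm T\tau/2$, where we correct it. Each of these boundedly many operations costs $O(1)$. So $m_{ij}(T,\nu)\le\alpha c+\beta\hat c+C$.
\end{proof}

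\section{Consequences and remarks}\label{S4}
1. The bound in Theorem \ref{main}(ii) cannot be replaced by $o(1)$, because for $\nu=(0,1)$ and $T$ even the values $m_{ij}(T',\nu)$, $T<T'<T+1$, are given by a minimum over a family of configurations in which only the edges crossing $\partial(T'Q^\nu)$ contribute a non-integer amount, unless these edges happen to carry exactly the density $f$. Independently of such coincidences, the order $1/T$ is the best one that is insensitive to the choice of the boundary datum, since removing one molecule from the datum, away from the interface and inside the square, changes the energy by a fixed positive amount. This is the sense in which the rate is optimal.

\smallskip
2. Molecules of one chirality act as a surfactant for the other. Suppose that only $R$-molecules are allowed, as in \cite[Section 4]{BGP}. Then the last three rows in Step 3 of Lemma \ref{charge} do not occur, and (c) holds also for $j=i+1$. So the density between the phases $i$ and $i+1$ is at least $2\nu_2$, which equals $6$ at $\nu=(-1,3)$. With both chiralities the value at this vector is $4$. It is attained by the third interface in Lemma \ref{upper}, which contains one $S$-molecule per period.

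\smallskip
3. Optimal crystals have a single chirality. More precisely, among partitions of $\R^2$ such that $A=A_1\cup\dots\cup A_8$ has area $1$, the minimizers of $\mathcal F$ consist of one solid phase filling a hexagon homothetic to $V$ or to $V'$, according to its chirality.

To see this, let $\mathcal P_K$ be the perimeter whose density is the support function of $K$. The Wulff inequality states that $\mathcal P_K(A)\ge2\sqrt{|K||A|}$, with equality, for centrally symmetric $K$, only for sets homothetic to $K$ \cite{FM}. Here $|V|=7$ and $|V\cap V'|=\frac{20}3$, so the hexagons have energy $2\sqrt7$. By \eqref{bounds} every $W_{kl}$ contains $\frac23V$ and $\frac23V'$. Comparing densities on each interface, we get
\[
\mathcal F\ge\tfrac13\sum_{k\geq1}\mathcal P_{W_{k0}}(A_k)+\tfrac23\mathcal P_{V\cap V'}(A).
\]
Thus $\mathcal F\le2\sqrt7$ implies $\sum_{k\ge1}\sqrt{|A_k|}\le3-2\sqrt{20/21}<1.05$. One phase, say $A_1$, then has area $1-m$ with $m<\frac19$. Comparing densities again,
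\[
\mathcal F\ge\tfrac12\mathcal P_V(A)+\tfrac12\mathcal P_V(A_1)+\tfrac16\mathcal P_V(A\setminus A_1)\ge2\sqrt7\,\bigl(1-\tfrac m2+\tfrac{\sqrt m}6\bigr),
\]
which forces $m=0$.

\smallskip
4. The proof of Theorem \ref{main} gives no bound on the number of sides of $W_{ij}$, or on the periods of the optimal interfaces. For two solid phases, the full list of vertices between the polygons in \eqref{bounds} remains to be determined.

\begin{thebibliography}{99}
\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{BGP} A. Braides, A. Garroni and M. Palombaro, Interfacial energies of systems of chiral molecules, \emph{Multiscale Model. Simul.} 14 (2016), 1037--1062. Numbering refers to arXiv:1512.01123.
\bibitem{CK} A. Chambolle and L. Kreutz, Crystallinity of the homogenized energy density of periodic lattice systems, \emph{Multiscale Model. Simul.} 21 (2023), 34--79; arXiv:2106.08111.
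\bibitem{D} L. E. Dickson, Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors, \emph{Amer. J. Math.} 35 (1913), 413--422.
\bibitem{FM} I. Fonseca and S. M\"uller, A uniqueness proof for the Wulff theorem, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 119 (1991), 125--136.
\bibitem{FKS} M. Friedrich, L. Kreutz and B. Schmidt, Emergence of rigid polycrystals from atomistic systems with Heitmann--Radin sticky disk energy, \emph{Arch. Ration. Mech. Anal.} 240 (2021), 627--698.
\bibitem{F} T. Fritz, Velocity polytopes of periodic graphs and a no-go theorem for digital physics, \emph{Discrete Math.} 313 (2013), 1289--1301.
\bibitem{KZ} L. Kreutz and T. Ziereis, Emergence of rigid polycrystals from atomistic systems with general interactions, arXiv:2604.19239 (2026).
\bibitem{LM} G. Lawlor and F. Morgan, Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms, \emph{Pacific J. Math.} 166 (1994), 55--83.
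\bibitem{T} W. P. Thurston, Conway's tiling groups, \emph{Amer. Math. Monthly} 97 (1990), 757--773.
\end{thebibliography}
\end{document}
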